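\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Torsors of odd order]{The Quadratic Structure of Torsors of Odd Order: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Spec(A)$ be a finite flat group scheme over the ring of integers of a number field $K$, whose generic fiber is a constant group $G$ of odd order, and let $B$ be a principal homogeneous space for $A$. Cassou-Nogu\`es and Taylor proved that the normalized trace forms of $B$ and $A$ are locally isometric. They also proved that, if $K$ is not totally real and $m$ kills the class of $B$ in $\mathrm{Cl}(A^D)$, then the orthogonal sums of $4m$ copies of these forms are globally isometric.

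We give a short proof of these theorems and of their companions, which dispenses with the Grothendieck groups of Hopf orders. It also gives the exact condition: for such $K$, the sums of $m$ copies are isometric if and only if $m$ kills the class of $B$. This is always the case for $m=|G|$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Notation}
Except in Sections 2.1, 2.2 and 3 and in Theorem \ref{local}, $K$ is a number field with ring of integers $R$, and $G$ is a group of odd order $n$. We write $e$ for the exponent of $G^{ab}$. A subscript $\p$ denotes completion at a maximal ideal of $R$.

We fix a Hopf order $A$ in $\mathrm{Map}(G,K)$. Its dual $\Lambda=A^D$ is a Hopf order in $K[G]$ containing $R[G]$, with antipode $x\mapsto\bar x$ and counit $\eps$. Let $l\in \mathrm{Map}(G,K)$ be the characteristic function of $1\in G$. As in \cite{CT}, we assume that the module of integrals $A\cap Kl$ is free, with generator $\lambda l$. We shall not need their further assumption that $\lambda$ is a square.

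Throughout, $B$ is a principal homogeneous space for $A$, that is, the algebra of a $\Spec(A)$-torsor. It carries the $G$-invariant form $Tr'_B(b,b')=\lambda^{-1}Tr_{B_K/K}(bb')$. We denote by $\psi(B)$ the class of $B$ in the locally free class group $\mathrm{Cl}(\Lambda)$, and by $\phi(B)$ the unitary refinement of this class defined in \cite{CT} and recalled in Section 5.1. For $m\geq1$ we consider the assertion
\begin{equation}\tag{$\mathrm{I}_m$}
(B,Tr'_B)^{\perp m}\ \text{and}\ (A,Tr'_A)^{\perp m}\ \text{are isomorphic $G$-quadratic spaces.}
\end{equation}

\subsection{Results}
Over a field, a $G$-Galois algebra of odd degree has a self-dual normal basis. This is due to Bayer-Fluckiger and Lenstra \cite{BL}; for characteristic $2$ see \cite{Ba} and \cite{Se}. Over rings of integers, with $\Lambda=R[G]$ and $G$ abelian, the equivariant genus was studied by Erez and Morales \cite{EM}. In the same setting Mazur \cite[Theorem 2]{Ma} showed that the existence of a normal basis implies that of a self-dual one. For general Hopf orders the main results are the following.

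\begin{thm}[{Cassou-Nogu\`es and Taylor \cite[Theorems 1.8--1.12]{CT}}]\label{old}\
\begin{enumerate}
\item If $G$ is abelian, then $(\mathrm I_1)$ holds if and only if $B$ is free over $\Lambda$.
\end{enumerate}
Assume now that $K$ is not totally real.
\begin{enumerate}\setcounter{enumi}{1}
\item If $\phi(B)=1$, then $(\mathrm I_1)$ holds. If $\phi(B)^m=1$, then $(\mathrm I_{2m})$ holds.
\item If $\psi(B)^m=1$, then $(\mathrm I_{4m})$ holds.
\item $(\mathrm I_{2e})$ holds if $G$ is abelian. It also holds if $\Spec(A)$ is constant and $K/\mathbb Q$ is unramified at the primes dividing $n$.
\end{enumerate}
\end{thm}

These rest on a local theorem, \cite[Theorem 3.1]{CT}. We prove it in the following form, where the extra hypotheses made there in residue characteristic $2$ have been removed.

\begin{thm}\label{local}
Let $R$ be a henselian local ring with perfect residue field, and let $\cG=\Spec(A)$ be a finite flat group scheme of odd order over $R$. Let $U_{A^D}$ be the unitary group scheme of $A^D$. Then the map
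$$H^1_{fppf}(R,\cG)\rightarrow H^1_{fppf}(R,U_{A^D})$$
is trivial. If $R$ is a domain and $\cG$ is generically constant, then $(B,Tr'_B)\simeq(A,Tr'_A)$ for every principal homogeneous space $B$.
\end{thm}

Our global result is an equivalence.

\begin{thm}\label{global}
Let $m\geq1$. Suppose that $K$ is not totally real, or that $G$ is abelian and $m=1$. Then
$$\psi(B)^m=1\iff\phi(B)^m=1\iff(\mathrm I_m).$$
\end{thm}

\begin{cor}\label{expo}
If $K$ is not totally real, then $(\mathrm I_n)$ always holds, and $(\mathrm I_e)$ holds in both cases of Theorem \ref{old}(4).
\end{cor}

Since $A$ is free over $\Lambda$, and $(\mathrm I_m)$ implies $(\mathrm I_{km})$ for all $k\geq1$, these statements contain Theorem \ref{old}, with the factors $2$ and $4$ removed.

\begin{rem}
The condition on $K$ cannot be omitted. Let $K$ be totally real and let $B=O_N$, where $N/K$ is unramified and Galois of odd degree $n>1$. For instance, $N$ may be the Hilbert class field of $\mathbb Q(\sqrt{229})$. Then $N$ is totally real, so $Tr_{N/\mathbb Q}(x^2)\geq[N:\mathbb Q]>[K:\mathbb Q]$ for all non-zero $x\in O_N$. Hence $(B,Tr'_B)^{\perp m}$ never represents $1$, although $\psi(B)^n=1$ by Proposition \ref{orders}. Compare \cite[Theorem 3]{Ma}.
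\end{rem}

\subsection{Methods}
Both theorems come from the fact that the torsor is trivialized by its own algebra $B$, which has odd rank.

Locally, the special fiber of $B$ has a residue field of odd degree, whether or not it is reduced. So the transfer argument of \cite{BL} applies directly. In \cite{CT} that argument is invoked only after a reduction to \'etale group schemes, and residue characteristic $2$ is handled through \cite{Se}. Neither step is needed.

Globally, we keep the framework of \cite{CT}: resolvents, the class $\phi(B)$, and strong approximation. The longest part of their proof goes into showing that every $\Det(x)$ with $x\in\Lambda_\p^\times$ and $\Det(x\bar x)=1$ is the determinant of a unitary element. This requires excluding symplectic factors from $\Lambda_\p$ modulo its radical, which they do by developing Brauer induction and duality for Hopf orders.

We replace that theorem by an elementary one, which is indifferent to symplectic factors: unitary groups of higher rank have no more determinants than the unitary group of rank one (Proposition \ref{stab}). We apply it twice. The hyperbolic plane shows that $\psi(B)^m=1$ implies $\phi(B)^{2m}=1$. The space $\Lambda\otimes B$ shows that $\phi(B)^n=1$. As $n$ is odd, the factor $2$ disappears. Discarding odd degrees in this way is a familiar principle over fields; see \cite{BPS}.

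The results of \cite[Section 4]{CT} on the Swan property are neither used nor reproved here, and no lemma of \cite{CT} is assumed.

\subsection{Structure of the paper}
Section 2 sets up resolvents and states the standard results that we quote. Theorem \ref{local} is proved in Section 3. Section 4 deals with determinants, and Section 5 contains the proofs of Theorem \ref{global} and Corollary \ref{expo}.

\section{Basic notions and preliminary results}

\subsection{Resolvents}
Here $R$ is any commutative ring, $\cG=\Spec(A)$ is a finite locally free group scheme over $R$, and $\Lambda=A^D$. For a ring $\Gamma$ with involution we put $U(\Gamma)=\{x\in\Gamma^\times\mid x\bar x=1\}$. Thus $U_\Lambda(R')=U(\Lambda\otimes R')$ for every commutative $R$-algebra $R'$. A point $g\in\cG(R')$ is an element of $\Lambda\otimes R'$ with $g\bar g=1$ and $\eps(g)=1$.

Let $T=\Spec(B)$ be a right $\cG$-torsor. We regard elements of $\Lambda\otimes B$ as $\Lambda$-valued functions on $T$.

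\begin{definition}
A \emph{resolvent} is an element $r\in\Lambda\otimes B$ such that $r(tg)=r(t)g$ for all points $t$ of $T$ and $g$ of $\cG$. It is \emph{unitary} if $r\bar r=1$ and $\eps(r)=1$. We write $M$ for the left $\Lambda$-module of resolvents.
\end{definition}

For $r,r'\in M$ the functions $r\bar r'$ and $\eps(r)$ are $\cG$-invariant, so they lie in $\Lambda$ and $R$ respectively. Thus $(r,r')\mapsto r\bar r'$ is a hermitian form on $M$. A unitary resolvent $r$ is an orthonormal basis of $M$, since $r'=(r'\bar r)r$. It is also a $\cG$-equivariant morphism $T\rightarrow U_\Lambda$, so it trivializes the image of $T$ in $H^1_{fppf}(R,U_\Lambda)$.

The formation of $M$ commutes with flat base change. If $T$ has a point, evaluation at that point is an isometry from $M$ onto $\Lambda$ with the form $x\bar y$. Using the tautological point of $T$ over $B$, we obtain an isomorphism
\begin{equation}\label{triv}
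M\otimes B\simeq\Lambda\otimes B,\qquad r\otimes b\mapsto rb .
\end{equation}

\begin{lem}\label{dict}
Suppose that $R$ is a domain with field of fractions $K$, that $\cG_K$ is a constant group $G$, and that $A\cap Kl=R\lambda l$. Then
$$\rho(b)=\lambda^{-1}\sum_{g\in G}g(b)\,g^{-1}$$
defines an isomorphism of $\Lambda$-modules $B\rightarrow M$, and
$$Tr'_B(b,b')=\lambda\, l\big(\rho(b)\overline{\rho(b')}\big).$$
Moreover $Tr'_B$ is a non-degenerate $R$-valued form. Consequently, if $M^{m}$ has an orthonormal basis, then $(\mathrm I_m)$ holds.
\end{lem}

\begin{proof}
Reindexing the sum shows that $\rho$ is a $K[G]$-linear map $B_K\rightarrow M_K$. The coefficient of $1$ in $\rho(b)\overline{\rho(b')}$ is $\lambda^{-2}Tr(bb')$, which gives the formula.

The equality $\rho(B)=M$, the injectivity of $\rho$ and the non-degeneracy can be checked after the faithfully flat extension $R\rightarrow B$. So we may suppose that $B=A$, and identify $M$ with $\Lambda$ by evaluation at $1$. Then $\rho(\lambda l)=1$. By the Larson--Sweedler theorem \cite[Section 3]{Ch}, the map $x\mapsto x\cdot\lambda l$ is an isomorphism from $\Lambda$ onto $A=\mathrm{Hom}_R(\Lambda,R)$. This says both that $\rho$ is an isomorphism and that the form $\lambda\,l(x\bar y)$ on $\Lambda$ is non-degenerate.

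Finally, an orthonormal basis of $M^m$ gives an isometry $M^m\simeq\Lambda^m$ of hermitian forms, and composing with $\lambda l$ gives $(\mathrm I_m)$.
\end{proof}

\subsection{Hermitian spaces}
Let $\Gamma$ be a finite-dimensional algebra with involution over a field. By a space we mean a free $\Gamma$-module of finite rank with a non-degenerate hermitian form. For $h=\bar h\in\Gamma^\times$ we write $\langle h\rangle$ for $\Gamma$ with the form $xh\bar y$.

Suppose that every symmetric element of $\Gamma$ has the form $y+\bar y$. Then all spaces are even, and we have two standard facts.
\begin{enumerate}
\item[(W1)] A space of rank $2d$ with a free totally isotropic direct summand of rank $d$ is isometric to the hyperbolic space $H(\Gamma^d)$.
\item[(W2)] (Witt cancellation.) If $V\perp X\simeq V'\perp X$, then $V\simeq V'$.
\end{enumerate}
For (W1), bring the Gram matrix to the form
$\left(\begin{smallmatrix}0&1\\1&Y+{}^t\bar Y\end{smallmatrix}\right)$ and clear the lower corner by a triangular change of basis. For (W2), which holds in every characteristic, see \cite[Section 3.4]{QSS} or \cite{Fi}, with the maximal form parameter.

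\subsection{Determinants}
We return to the notation of Section 1.1. Let $Z$ be the center of $K[G]$. We write $\Det:GL_m(K[G])\rightarrow Z^\times$ for the reduced norm, and use the same symbol after extension of scalars. For a matrix $x$, we let $\bar x$ denote the conjugate transpose, so that $\Det(\bar x)=\overline{\Det(x)}$.

By Burnside's theorem, no non-trivial irreducible character of $G$ is real-valued. Hence
\begin{equation}\label{dec}
K[G]=K\times\prod_i C_i ,
\end{equation}
where each $C_i$ is stable under the involution, and its center is a quadratic \'etale algebra over the subfield $E_i$ of fixed elements. Either $C_i$ is simple, or it is the product of two simple algebras which are interchanged. The same description applies to $K_\p[G]$.

For the same reason the centers of the $C_i$ have no real places. The Hasse--Schilling--Maass theorem \cite[Theorem 33.15]{Re} therefore shows that every non-zero element of the center of a simple factor of $C_i$ is a reduced norm from the underlying division algebra. In particular $\Det(K[G]^\times)=Z^\times$.

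If $\p\nmid n$, then $R_\p[G]$ is a maximal order, and so equals $\Lambda_\p$. It is a product of matrix algebras over the valuation rings of unramified extensions of $K_\p$ (see \cite[Section 41]{Re}).

\section{The local case}

\begin{proof}[Proof of Theorem \ref{local}]
Let $\m$ be the maximal ideal of $R$, let $k=R/\m$, and let $n$ be the order of $\cG$. By Section 2.1 it is enough to show that \emph{every torsor $\Spec(B)$ has a unitary resolvent}.

\medskip
\noindent\textbf{Step 1.} As $B$ is free of rank $n$ over $R$, (\ref{triv}) gives $M^n\simeq\Lambda^n$. Hence $M$ is projective, and $M$ and $\Lambda$ are isomorphic modulo the radical of $\Lambda$. So $M$ is free of rank one. By (\ref{triv}) again, a generator $r$ is a unit of $\Lambda\otimes B$, and we may scale it so that $\eps(r)=1$. Put $h=r\bar r\in\Lambda^\times$.

It suffices to write $h=s\bar s$ with $s\in\Lambda^\times$. Indeed $r'=s^{-1}r$ then satisfies $r'\bar r'=1$, and $\eps(r')r'$ is unitary.

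\medskip
\noindent\textbf{Step 2.} If $2\in R^\times$, put $\Gamma=\Lambda$. Otherwise $n\in R^\times$, so $\cG$ is \'etale \cite[3.7]{Ta} and becomes a constant group $G$ over a finite \'etale cover of $R$. In that case put $\Gamma=\ker\eps$. Then $\Lambda=R\times\Gamma$, the first component of $h$ is $1$, and we replace $h$ and $r$ by their second components. In both cases:
\begin{quote}
$(*)$ The module $\Gamma^+$ of symmetric elements is a direct summand of $\Gamma$ over $R$, and $y\mapsto y+\bar y$ maps $\Gamma$ onto $\Gamma^+$.
\end{quote}
This is clear if $2\in R^\times$. Otherwise it can be checked on the cover. There $\Gamma$ has the basis $\{g-1\mid g\neq1\}$, which the involution permutes without fixed points because $n$ is odd. The same argument gives $(*)$ for $\Gamma_k=\Gamma\otimes k$.

\medskip
\noindent\textbf{Step 3.} We solve $h=s\bar s$ in $\Gamma_k$, following \cite{BL}. The dimension of $B\otimes k$ is odd, and it is a sum of multiples of the degrees of the residue fields of $B\otimes k$. So one of these fields, $L$ say, has odd degree $2d+1$. As $k$ is perfect, $L=k(\alpha)$ for some $\alpha$.

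Define a linear form $\tau:L\rightarrow k$ by $\tau(\alpha^{2d})=1$ and $\tau(\alpha^i)=0$ for $0\leq i<2d$. Let $Q$ be the non-degenerate form $\tau(xy)$ on $L$. Splitting off the vector $\alpha^d$ gives $Q=\langle1\rangle\perp Q'$. Here $Q'$ has dimension $2d$ and contains the totally isotropic subspace spanned by $1,\dots,\alpha^{d-1}$.

The image of $r$ in $\Gamma_k\otimes L$ is a unit with $r\bar r=h$. So right multiplication by $r$ on $\Gamma_k\otimes L$ is an isometry from the form $(1\otimes\tau)(xh\bar y)$ to the form $(1\otimes\tau)(x\bar y)$. In other words $\langle h\rangle\otimes Q\simeq\langle1\rangle\otimes Q$. By (W1) this reads
$$\langle h\rangle\perp H(\Gamma_k^d)\simeq\langle1\rangle\perp H(\Gamma_k^d),$$
and (W2) gives $\langle h\rangle\simeq\langle 1\rangle$ over $\Gamma_k$.

\medskip
\noindent\textbf{Step 4.} Lift the solution of Step 3 to $s_1\in\Gamma^\times$ and replace $h$ by $s_1^{-1}h\bar s_1^{-1}$. Then $h-1\in\m\Gamma\cap\Gamma^+=\m\Gamma^+$. By $(*)$, the map $s\mapsto s\bar s$ is a polynomial map $\Gamma\rightarrow\Gamma^+$ between free $R$-modules, and its differential $y\mapsto y+\bar y$ at $s=1$ is surjective. Hensel's lemma now gives $s\equiv1 \bmod \m\Gamma$ with $s\bar s=h$.
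\end{proof}

\section{Unitary determinants}

\begin{prop}\label{stab}
Let $\Gamma$ be $K[G]$ or one of the rings $\Lambda_\p$. If $u\in GL_m(\Gamma)$ preserves a non-degenerate hermitian form on $\Gamma^m$, then $\Det(u)\in\Det(U(\Gamma))$.
\end{prop}

The case of $K[G]$ follows from a theorem of Fr\"ohlich \cite[p.~104, Theorem 7]{Fr}; see also \cite{Me}. The dimension count by which we prove it is recalled from the literature on reduced norms of unitary groups, and is not new. The extraction of a square root in Case 1 is also standard; compare \cite[Section 5.3]{CT}.

\begin{proof}
Put $z=\Det(u)$. If $P$ is the Gram matrix of the form, then $uP\bar u=P$, and so $z\bar z=1$.

\medskip
\noindent\textbf{Case 1: $\Gamma=\Lambda_\p$, with residue characteristic $p\neq2$.}
Let $J$ be the radical of $\Gamma$. Then $S=\Gamma/J$ is a product of matrix algebras over finite fields of characteristic $p$. We write $\det$ for the determinant on $GL_m(S)$, taken factor by factor.

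The involution on a minimal stable factor $S_i$ of $S$ is of orthogonal, symplectic, unitary or exchange type. The determinants of the elements of $U(S_i)$ then form, respectively, the group
$$\{\pm1\},\qquad\{1\},\qquad\{a\mid a\bar a=1\},\qquad\{(a,a^{-1})\},$$
whatever the size of the matrices. The involution of $M_m(S_i)$ adjoint to $P$ has the same type as that of $S_i$ \cite[Section 4.A]{KMRT}. Hence there is $x\in\Gamma^\times$ whose image in $S$ lies in $U(S)$ and has the same $\det$ as the image of $u$.

As $p$ is odd, the kernel of $\det$ is the commutator subgroup of $GL_m(S)$. Lifting commutators, we can write
$$u=v\,w\,\diag(x,1,\dots,1),$$
where $v$ is a product of commutators in $GL_m(\Gamma)$ and $w\equiv1\bmod J$. Row reduction gives $\Det(w)=\Det(j)$ for some $j\in1+J$. So $y=jx$ satisfies
$$\Det(y)=z,\qquad y\bar y\in1+J,\qquad \Det(y\bar y)=1 .$$
Since $1+J$ is a pro-$p$ group, the limit $s=\lim_{\nu\to\infty}(y\bar y)^{(p^\nu+1)/2}$ exists. It satisfies $s=\bar s$, $s^2=y\bar y$ and $\Det(s)=1$. Therefore $s^{-1}y$ lies in $U(\Gamma)$ and has determinant $z$.

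\medskip
In the two remaining cases $z$ is a central unit of $\Gamma$, and we treat the factors in (\ref{dec}) separately. On the factor of the trivial character, $z=\pm1$. On a pair of interchanged factors the unitary elements are the pairs $(x,\bar x^{-1})$, and $\Det(x)$ is an arbitrary central unit by Section 2.3. This leaves the simple factors on whose center the involution is non-trivial.

\medskip
\noindent\textbf{Case 2: $\Gamma=\Lambda_\p$, with $\p\mid2$.}
As $\p\nmid n$, the factor is $M_d(O)$, where $O$ is a valuation ring which is unramified and quadratic over its fixed ring. The involution is adjoint to a unimodular hermitian form on $O^d$, and such a form has an orthogonal basis. In this basis $\diag(z,1,\dots,1)$ is unitary.

\medskip
\noindent\textbf{Case 3: $\Gamma=K[G]$.}
The factor is $M_d(D)$, where $D$ is a division algebra, and the involution is adjoint to a diagonal hermitian form over $D$. By passing to the upper left corner we may take $d=1$.

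Write the center of $D$ as $E(\delta)$, where $E$ is the fixed field and $\bar\delta=-\delta$. By Hilbert's Theorem 90 and Section 2.3, $z=\Det(y)/\overline{\Det(y)}$ for some $y\in D^\times$. The space $D^+$ of symmetric elements has half the dimension of $D$ over $E$. So $yD^+$ meets $D^+\oplus E\delta$ in a non-zero element $x=ys$, with $s\in D^+$. Any element of $D^+\oplus E\delta$ commutes with its conjugate, so $x\bar x^{-1}$ is unitary. Its determinant is $z$, because $\Det(s)\in E$.
\end{proof}

\begin{cor}\label{hyp}
For $\Gamma$ as above and $x\in\Gamma^\times$, we have $\Det(x)/\overline{\Det(x)}\in\Det(U(\Gamma))$.
\end{cor}

\begin{proof}
The matrix $\diag(x,\bar x^{-1})$ is an isometry of the hyperbolic plane.
\end{proof}

\section{Proof of the theorems}

\subsection{The unitary class}
By Section 3, applied to $K$ and to the rings $R_\p$, there are unitary resolvents $r_0\in M_K$ and $r_\p\in M_\p$. We may take $r_\p=r_0$ for almost all $\p$. Then
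$$r_\p=\theta_\p r_0,\qquad\text{with}\quad\theta_\p\in U(K_\p[G])\quad\text{and}\quad\eps(\theta_\p)=1 .$$
Put $\theta=(\theta_\p)$ and $c=\Det(\theta)$. Thus $c$ is a finite id\`ele of $Z$ with $c\bar c=1$. Consider the groups of finite id\`eles
$$\mathcal D=\Det(K[G]^\times)\prod_\p\Det(\Lambda_\p^\times),\qquad
\mathcal U=\Det(U(K[G]))\prod_\p\Det(U(\Lambda_\p)).$$
By Fr\"ohlich's id\`elic description of $\mathrm{Cl}(\Lambda)$ \cite[Section 49]{CR}, $\psi(B)$ is the class of $c$ modulo $\mathcal D$. By definition, $\phi(B)$ is the class of $c$ modulo $\mathcal U$. As $\mathcal U\subset\mathcal D$, the order of $\psi(B)$ divides that of $\phi(B)$.

\begin{prop}\label{orders}
For any number field $K$ we have $\phi(B)^n=1$. Moreover $\psi(B)^m=1$ implies $\phi(B)^m=1$.
\end{prop}

\begin{proof}
Let $F$ be $K$ or $K_\p$. Then $F[G]\otimes_RB$ is a free left $F[G]$-module of rank $n$. For a unit $r$ of this ring, let $N(r)$ be the $\Det$ of right multiplication by $r$. The map $N$ is multiplicative, and $N(x)=\Det(x)^n$ for $x\in F[G]^\times$. Hence
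$$\Det(\theta_\p)^n=N(r_\p)\,N(r_0)^{-1}.$$
On the free $\Lambda_\p$-module $\Lambda_\p\otimes_RB$ consider the hermitian form
$$(x,y)\mapsto(1\otimes\lambda^{-1}Tr)(x\bar y).$$
Its Gram matrix is that of $Tr'_B$ on $B_\p$, so it is non-degenerate by Lemma \ref{dict}. Right multiplication by $r_\p$ preserves it, since $r_\p\bar r_\p=1$. Proposition \ref{stab} therefore gives $N(r_\p)\in\Det(U(\Lambda_\p))$. In the same way $N(r_0)\in\Det(U(K[G]))$. Thus $c^n\in\mathcal U$.

Now suppose that $c^m\in\mathcal D$. Then $c^{2m}=c^m/\overline{c^m}$ lies in $\mathcal U$ by Corollary \ref{hyp}; this squaring device is taken from \cite[Section 5.4]{CT}. Since $n$ is odd, $c^m\in\mathcal U$.
\end{proof}

\subsection{Strong approximation}
We use Kneser's theorem in the following form \cite[Theorem 7.12]{PR}. If $H$ is a simply connected, absolutely almost simple group over a number field $E$, and $H(E_v)$ is not compact for some infinite place $v$, then $H(E)$ is dense in the group of finite ad\`elic points of $H$.

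Let $\mathbf S$ be the algebraic group over $K$ defined in $M_m(K[G])$ by the equations
$$x\bar x=1,\qquad\eps(x)=1,\qquad\Det(x)=1,$$
where $\eps$ is applied to each entry. By (\ref{dec}), $\mathbf S$ is the product of the restrictions from $E_i$ to $K$ of the special unitary groups of the algebras $M_m(C_i)$. Each of these groups is a form of some $SL_d$.

If $K$ is not totally real, then each $E_i$ has a complex place, where the group is $SL_d(\mathbb C)$. This is either trivial or non-compact. If $G$ is abelian and $m=1$, then $\mathbf S$ is trivial. So under the hypotheses of Theorem \ref{global}, writing $\mathbb A$ for the finite ad\`eles of $K$, we have
\begin{equation}\label{sa}
\mathbf S(\mathbb A)=\Big(\mathbf S(\mathbb A)\cap\prod_\p GL_m(\Lambda_\p)\Big)\,\mathbf S(K).
\end{equation}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{global}]
An isometry as in $(\mathrm I_m)$ is $K[G]$-linear after tensoring with $K$, so it is $\Lambda$-linear. Hence $(\mathrm I_m)$ implies $\psi(B)^m=1$. This in turn implies $\phi(B)^m=1$, by Proposition \ref{orders}.

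Suppose finally that $\phi(B)^m=1$. Write $c^m=\Det(u)\Det(a)$ with $u\in\prod_\p U(\Lambda_\p)$ and $a\in U(K[G])$. At the trivial character this gives $\eps(u_\p)=\eps(a)=\pm1$ for all $\p$. Changing the signs of both $u$ and $a$ if necessary, we may assume that the sign is $+$.

Put $u'=\diag(u,1,\dots,1)$ and $a'=\diag(a,1,\dots,1)$. Then $u'^{-1}(\theta I_m)a'^{-1}$ lies in $\mathbf S(\mathbb A)$. By (\ref{sa}) we obtain
$$\theta I_m=w\,y,\qquad w\in\prod_\p GL_m(\Lambda_\p),\qquad y\in U(M_m(K[G])).$$
The rows of the matrix $yr_0$ are orthonormal vectors of $M_K^m$. For each $\p$ we have $yr_0=w_\p^{-1}r_\p$, so these rows form a basis of $M_\p^m$. They are therefore an orthonormal basis of $M^m$, and Lemma \ref{dict} gives $(\mathrm I_m)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{expo}]
The assertion $(\mathrm I_n)$ follows from Proposition \ref{orders} and Theorem \ref{global}.

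For $(\mathrm I_e)$ it suffices to show that $c^e\in\mathcal D$. This concerns only the module $B$, and we argue as in \cite[Section 6.3]{CT}. An element $g\in G$, acting on the coefficients, sends a resolvent $r$ to $rg$. Since $\Det(g)^e=1$, the elements $z_0=\Det(r_0)^e$ and $z_\p=\Det(r_\p)^e$ are $G$-invariant. Thus $z_0\in Z^\times=\Det(K[G]^\times)$ and $z_\p\in Z_\p^\times$. As $\Det(\theta_\p)^e=z_\p z_0^{-1}$, we need only check that $z_\p\in\Det(\Lambda_\p^\times)$.

If $G$ is abelian, then $z_\p=r_\p^e$ is an invariant unit of $\Lambda_\p\otimes B$, so it lies in $\Lambda_\p^\times$.

If $\Spec(A)$ is constant, then $\Lambda=R[G]$, and $B_\p$ is a product of valuation rings $O_L$ with $L/K_\p$ unramified. Projecting to one factor shows that $z_\p$ lies in the left-hand side of
$$\Det(O_L[G]^\times)^{\mathrm{Gal}(L/K_\p)}=\Det(R_\p[G]^\times).$$
For $\p\nmid n$ this equality holds because, by Section 2.3, both sides are the unit group of the maximal order of $Z_\p$. For $\p\mid n$ the field $K_\p$ is absolutely unramified, and the equality is Taylor's fixed point theorem \cite[Chapter 8]{Ty}.
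\end{proof}

\end{document}
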